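\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{The Higher Cowling--Haagerup Constants of $\Sp(n,1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{43A22, 22E46, 43A90, 22D12}
\keywords{Weak amenability; $M_d$--multipliers; Spherical functions;
Uniformly bounded representations}

\begin{abstract}
The Cowling--Haagerup constant of a group $G$ is the first term of a
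sequence of invariants $\Lambda(G,d)$, $d\geq2$, defined by means of
Pisier's multiplier algebras $M_d(G)$. For $G=\Sp(n,1)$ the first term is
$2n-1$. We determine all the others, a problem left open by Vergara. If
$n\geq3$ then $\Lambda(G,d)=T_{d-1}(2n-1)$, where $T_{d-1}$ is the Chebyshev
polynomial. The group $\Sp(2,1)$ is exceptional, with
$\Lambda(G,d)=\cosh\bigl(\operatorname{arcosh}3
+(d-2)\operatorname{arcosh}\frac{11}{3}\bigr)$. The same values hold for
lattices. The proof reduces the problem to two numbers: the overlap of the
spherical vector with the lowest Landau level on the boundary, and the norm
of the compression of the Weyl inversion to that level.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
A locally compact group is amenable when the constant function $1$ is a
locally uniform limit of compactly supported positive definite functions.
Noncompact simple Lie groups are never amenable. Those of real rank one do
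admit such approximations if positivity is relaxed to a bound on the
Herz--Schur multiplier norm. M. Cowling and U. Haagerup \cite{CH} found the
best bound. It is $1$ for $\mathrm{SO}(n,1)$ and $\mathrm{SU}(n,1)$, it is
$2n-1$ for $\Sp(n,1)$, and it is $21$ for $F_{4(-20)}$.
\medskip

In his work on the Dixmier problem, G. Pisier \cite{P} placed the
Herz--Schur multipliers at the head of a decreasing sequence of algebras.
B. Battseren \cite{B2} extended them to locally compact groups. Let
$d\geq2$. A continuous function $\varphi$ belongs to $M_d(G)$ if there are
Hilbert spaces $\cH_0,\dots,\cH_d$, with $\cH_0=\cH_d=\C$, and bounded maps
$\Xi_i:G\to B(\cH_i,\cH_{i-1})$ such that
\begin{equation}\label{Md}
\varphi(g_1\cdots g_d)=\Xi_1(g_1)\cdots\Xi_d(g_d)1
\quad\text{for all } g_1,\dots,g_d\in G .
\end{equation}
Its norm is the infimum of $\prod_i\sup_g\|\Xi_i(g)\|$. The constant
$\Lambda(G,d)$ is the infimum of those $C$ for which $1$ is a locally uniform
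limit of compactly supported functions of $M_d$--norm at most $C$. See
\cite[Section 4]{V2} for equivalent definitions. Thus $\Lambda(G,2)$ is the
Cowling--Haagerup constant, and $\Lambda(G,d)\leq\Lambda(G,d+1)$. Each of
these numbers is shared by $G$ and its lattices \cite{B2}, and for a
discrete group it is an invariant of the group von Neumann algebra
\cite{B1}.
\medskip

I. Vergara \cite{V2} studied these constants for simple Lie groups with
finite center. He showed that they are finite exactly when the real rank is
at most one, and that they equal $1$ for $\mathrm{SO}(n,1)$ and
$\mathrm{SU}(n,1)$. He left open their values for $\Sp(n,1)$ and
$F_{4(-20)}$ when $d\geq3$, and also whether
$\Lambda(G,d)<\Lambda(G,d+1)$ can occur. He pointed out the obstacle. The
method of \cite{CH} rests on the fact that the $M_2$--norm of a
$K$--biinvariant function can be read off from its restriction to an
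amenable subgroup, and no such fact is available for $M_d$. The only lower
bound in \cite{V2} for $\Lambda(\Sp(n,1),d)$ is $2n-1$.
\medskip

Here we solve the problem for $\Sp(n,1)$, for all $n\geq2$ and all $d$. The
result is Theorem \ref{main}. For $n\geq3$ it reads
\[
\Lambda(\Sp(n,1),d)=T_{d-1}(2n-1)
=\tfrac12\Bigl((\sqrt n+\sqrt{n-1})^{2d-2}+(\sqrt n-\sqrt{n-1})^{2d-2}\Bigr).
\]
For $n=2$ the constants are larger than this expression as soon as
$d\geq3$. In every case the sequence is strictly increasing. For large $d$
it exceeds the upper bound $(2n-1)^d$ stated in \cite{V2}, a discrepancy
that we discuss in Section \ref{sec7}. We do not determine the constants of
$F_{4(-20)}$.
\medskip

We follow \cite{CH} in using Fourier analysis on the Iwasawa subgroup $N$.
The upper bound uses Cowling's uniformly bounded representations
\cite{C1,C2} and an analytic continuation argument of J. De Canni\`ere and
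Haagerup \cite{DH}. The endpoint of Cowling's family, which governs our lower
bound, was used by S. Nishikawa \cite{N} to construct proper cocycles. Two
further steps are needed. We diagonalize the compression of the Weyl
inversion to the lowest level (Section \ref{sec4}), and we show that every
factorization \eqref{Md} of an approximate identity reproduces that
inversion in a scaling limit (Section \ref{sec6}).

\section{Harmonic Analysis on the Boundary}\label{sec2}

\noindent
In this section we fix coordinates and collect standard facts about $N$.
They can be found in \cite{C1}, \cite{CH} and \cite{DR}. Throughout,
\[
G=\Sp(n,1),\qquad n\geq2,\qquad m=2n-2,\qquad \rho=m+3 .
\]

Let $N=\HH^{n-1}\times\Im\HH$ with
$(v,z)(v',z')=(v+v',z+z'+2\Im v^*v')$. For $x=(v,z)$ put
\[
q=|v|^2+z,\qquad R(x)=|q|,\qquad \delta_rx=(r^{1/2}v,rz).
\]
The dilation $\delta_r$ multiplies Haar measure by $r^\rho$. The symmetric
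space is $X=G/K=N\times(0,\infty)$, with base point $o=(0,1)$, and
\begin{equation}\label{dist}
\cosh\operatorname{dist}(o,(x,y))=\frac{|1+y+q|}{2\sqrt y}.
\end{equation}
In the parabolic subgroup $P=MAN$, the group $N$ acts by left translation,
$a_r\in A$ acts by $(x,y)\mapsto(\delta_rx,ry)$, and
$(u',u)\in M=\Sp(n-1)\times\Sp(1)$ acts by
$(v,z)\mapsto(u'vu^{-1},uzu^{-1})$. We have $G=PK=P\cup PwP$, where the
inversion $w\in K$ is given by
\begin{equation}\label{inv}
(v,\,q+y)\longmapsto\bigl(v(q+y)^{-1},\,(q+y)^{-1}\bigr).
\end{equation}
It commutes with $M$ and changes the height $y$ into $y/|q+y|^2$. Setting
$y=0$ we get an involution of $N\setminus\{0\}$ with Jacobian $R^{-2\rho}$,
and
\begin{equation}\label{cocycle}
R\bigl((wx')^{-1}wx\bigr)=\frac{R(x'^{-1}x)}{R(x)R(x')}.
\end{equation}

Write functions on $N$ as
$F(v,z)=\int_{\R^3}e^{-i\zeta\cdot z}F_\zeta(v)\,d\zeta$. We use $\lambda$
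both for $|\zeta|$ and for the corresponding Fourier multiplier. On
$F_\zeta$ the sublaplacian $\mathcal L$ becomes a Landau Hamiltonian with
eigenvalues proportional to $(2k+m)\lambda$, $k\geq0$. Let $\Pi_k$ be the
orthogonal projection of $L^2(N)$ onto the $k$-th \emph{level}. It commutes
with $P$.

To describe level $0$, view quaternions as complex $2\times2$ matrices. Then
$|q|^2=\det q$, and $v$ is a complex $m\times2$ matrix. Each $\zeta\neq0$
determines a unit vector $\xi\in\C^2$, up to phase, by
$\lambda\,\xi^*z\xi=i\zeta\cdot z$. A function has level $0$ exactly when
each $e^{\lambda|v|^2}F_\zeta(v)$ is a holomorphic function of
$v\xi\in\C^m$.
\medskip

The pair $(MN,M)$ is a Gelfand pair. Apart from those that do not depend on
$z$, its positive definite spherical functions are the Laguerre functions
\[
\Phi_{\lambda,k}(v,z)=\frac{L_k^{m-1}(2\lambda|v|^2)}{D_k}\,
e^{-\lambda|v|^2}\,\frac{\sin\lambda|z|}{\lambda|z|},\qquad
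D_k=\binom{k+m-1}{k},\quad\lambda>0 .
\]
For $g\in L^1(N)$ put $\widehat g(\lambda,k)=\int g\,\Phi_{\lambda,k}$. The
Plancherel formula says that
\begin{equation}\label{plancherel}
\|\lambda^a\Pi_kf\|_2^2=c\,D_k\int_0^\infty
\widehat{f^**f}(\lambda,k)\,\lambda^{2a+\rho}\,\frac{d\lambda}{\lambda},
\end{equation}
where $c>0$ depends only on $n$. The function $\log R$ involves only two
levels.

\begin{lemma}\label{log}
If $\int|g|(1+|\log R|)<\infty$ and $\int g=0$, then
\[
-\int_Ng\log R=\lim_{\delta\to0}\int_\delta^{1/\delta}
\bigl(n\,\widehat g(\lambda,0)-(n-1)\,\widehat g(\lambda,1)\bigr)
\frac{d\lambda}{\lambda}.
\]
\end{lemma}

\begin{proof}
We have
\[
n\Phi_{\lambda,0}-(n-1)\Phi_{\lambda,1}=(1+\lambda|v|^2)\Phi_{\lambda,0}
=-\lambda\partial_\lambda\Phi_{\lambda,0}+\Re e^{-\lambda(|v|^2+i|z|)}.
\]
Subtract $e^{-\lambda}$ and integrate over $[\delta,1/\delta]$ against
$d\lambda/\lambda$. The result is bounded by $2+\pi+|\log R|$, and by
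Frullani's integral it tends to $1-\log R$. Now apply dominated convergence.
\end{proof}

\section{Spherical Representations with an Indefinite Form}\label{sec3}

\noindent
In this section we recall the representations near the trivial one, locate
their spherical vectors, and state the main theorem.
\medskip

For $\eps\in\C$ let $\pi_\eps$ be the spherical principal series
representation on functions on $N$ in which $MN$ acts by composition and
\[
\pi_\eps(a_r)F=r^{-\eps}F\circ\delta_{1/r},\qquad
\pi_\eps(w)F=R^{-2\eps}F\circ w .
\]
Its $K$--fixed vector is $e_\eps=|1+q|^{-2\eps}$. Its spherical function
$\varphi_\eps$ tends to $1$ locally uniformly as $\eps\to0$. The unitary
principal series is the line $\Re\eps=\rho/2$. We need the following
results. For (1) see \cite{C1,C2,ACD}, and for (2) see \cite{C1,CH}.

\begin{theorem}[Cowling]\label{cowling}
{\rm(1)} If $0<\Re\eps<\rho$, then $\pi_\eps$ is uniformly bounded for the
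Sobolev norm $\|\mathcal L^{\rho/2-\Re\eps}F\|_2$, and $\varphi_\eps$ is one
of its coefficients. The bound, and the norms of the two vectors that give
$\varphi_\eps$, are locally bounded in $\eps$.

{\rm(2)} If $0<\eps<1$, then the Knapp--Stein operator
$f\mapsto f*R^{-2\eps}$, which intertwines $\pi_{\rho-\eps}$ with
$\pi_\eps$, is a nonzero multiple of
\[
\lambda^{2\eps-\rho}\sum_{k\geq0}b_k\Pi_k,\qquad
b_k=\frac{(\eps-1)_k}{(m+2-\eps)_k}.
\]
Here $(a)_k=a(a+1)\cdots(a+k-1)$.
\end{theorem}

Let $0<\eps<1$. By (2), $\pi_\eps$ preserves the hermitian form
\[
[F,F']=\sum_kb_k^{-1}\langle\lambda^{\rho-2\eps}\Pi_kF,F'\rangle_{L^2}.
\]
Here $b_0=1$, and $b_k<0$ for $k\geq1$. Replacing $b_k$ by $|b_k|$ gives a
Hilbert space $\cH=\cH_+\oplus\cH_-$, where $\cH_+$ is level $0$. By
Stirling's formula its norm is equivalent to the Sobolev norm in (1). So $G$
acts on $\cH$ by bounded operators, while $P$ acts unitarily and preserves
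$\cH_\pm$. The next lemma is essentially the calculation behind the upper
bound in \cite{CH}.

\begin{lemma}\label{overlap}
For small $\eps>0$ we have $[e_\eps,e_\eps]>0$, and
$[\Pi_0e_\eps,e_\eps]/[e_\eps,e_\eps]\to n$ as $\eps\to0$.
\end{lemma}

\begin{proof}
Up to a scalar, $e_\eps=g*R^{-2\eps}$ with
$g=e_{\rho-\eps}/\int e_{\rho-\eps}$. By \eqref{plancherel},
$[\Pi_ke_\eps,e_\eps]$ is a positive multiple, independent of $k$, of
$D_kb_kJ_k$, where
\[
J_k=2\eps\int_0^\infty\widehat g(\lambda,k)^2\,\lambda^{2\eps}\,
\frac{d\lambda}{\lambda}.
\]
Since $\Delta_zg$ is bounded in $L^1$, we have
$|\widehat g(\lambda,k)|\leq\min(1,C\lambda^{-2})$. For fixed $k$,
$\widehat g(\lambda,k)\to1$ as $\lambda\to0$, uniformly in small $\eps$.
Hence the $J_k$ are uniformly bounded, and each tends to $1$. Finally
$D_0b_0=1$, $D_1b_1\to-(n-1)/n$, and $D_k|b_k|\leq C\eps k^{2\eps-4}$ for
$k\geq2$.
\end{proof}

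Consider any Hilbert space $\cH_+\oplus\cH_-$ with the form
$[F,F]=\|F_+\|^2-\|F_-\|^2$. We write
\[
|F|=\begin{pmatrix}\|F_+\|\\ \|F_-\|\end{pmatrix},\qquad
B_\theta=\begin{pmatrix}\cosh\theta&\sinh\theta\\
\sinh\theta&\cosh\theta\end{pmatrix},
\]
and we order $\R^2$ by components. The following is a standard fact about
such spaces.

\begin{lemma}\label{boost}
Let $W$ be a bounded invertible operator preserving the form, and let
$\cosh\theta$, $\theta\geq0$, be the norm of its compression to $\cH_+$. Then
$|WF|\leq B_\theta|F|$ for all $F$. If $\theta>0$ and $\mathbf x\geq0$, then
$B_\theta\mathbf x$ is a limit of vectors $|WF|$ with $|F|=\mathbf x$.
\end{lemma}

\begin{proof}
Write $W=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$. Both $W$
and $W^*$ preserve the form, so $c^*c=a^*a-1$, $bb^*=aa^*-1$ and
$d^*d=b^*b+1$. That gives the inequality. Next choose unit vectors
$\eta\in\cH_+$ with $\|a^*\eta\|\to\cosh\theta$. Then
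$\|b^*\eta\|\to\sinh\theta$. Let $F_+$ and $F_-$ be the nonnegative multiples
of $a^*\eta$ and $b^*\eta$ with $|F|=\mathbf x$. Pairing with $\eta$ shows
that the first component of $|WF|$ tends to that of $B_\theta\mathbf x$. So
does the second, because $[WF,WF]=[F,F]$.
\end{proof}

We can now state our result. Put
\[
\kappa=\max\Bigl\{2n-1,\ 1+\frac{4n}{3}\Bigr\}
=\begin{cases}11/3&\text{if }n=2,\\ 2n-1&\text{if }n\geq3.\end{cases}
\]

\begin{theorem}\label{main}
Define $\alpha,\theta>0$ by $\cosh\alpha=2n-1$ and $\cosh\theta=\kappa$. Then
\[
\Lambda(\Sp(n,1),d)=\cosh\bigl(\alpha+(d-2)\theta\bigr)
\qquad\text{for all }n\geq2,\ d\geq2 .
\]
In particular $\Lambda(\Sp(n,1),d)=T_{d-1}(2n-1)$ for $n\geq3$.
\end{theorem}

The plan of the proof is as follows. With $\mathbf u=(\sqrt n,\sqrt{n-1})$ we
have
\begin{equation}\label{value}
\cosh\bigl(\alpha+(d-2)\theta\bigr)=\mathbf u\cdot B_\theta^{d-2}\mathbf u .
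\end{equation}
The two copies of $\mathbf u$ come from the outer factors in \eqref{Md},
through Lemma \ref{overlap}. Each inner factor contributes one inversion, and
hence one copy of $B_\theta$. We compute $\theta$ in Section \ref{sec4} and
build a factorization with this norm in Section \ref{sec5}. In Section
\ref{sec6} we show that no factorization does better.

\section{The Inversion on the Lowest Level}\label{sec4}

\noindent
In this section we diagonalize $\Pi_0\pi_\eps(w)\Pi_0$ by means of the action
of $M$ and the Mellin transform.
\medskip

For fixed $\lambda$, a function of level $0$ and degree $2j$ in $v$ is a
section of a line bundle over the sphere $|\zeta|=\lambda$, tensored with
$S^{2j}\C^m$. By Frobenius reciprocity these sections contain each
irreducible $M$--module $S^{2j}\C^m\otimes\C^{2\ell+1}$, with
$\ell-j\in\{0,1,2,\dots\}$, exactly once. Here
$j\in\{0,\frac12,1,\dots\}$. Since $w$ commutes with $M$, it suffices to
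follow one vector from each module. We take
\[
Y(\xi,v)=c_{j,\ell}\,(v\xi)_1^{2j}\,\xi_2^{\ell-j}\,\bar\xi_1^{\,\ell+j},
\qquad\xi\in S^3 .
\]
For a function $\chi$ on $(0,\infty)$ put
\[
F^\chi(v,z)=\int_0^\infty\!\!\int_{S^3}\chi(\lambda)\,\lambda^j\,
e^{-\lambda\xi^*q\xi}\,Y(\xi,v)\,d\xi\,\frac{d\lambda}{\lambda}.
\]
If $\chi\in C_c^\infty(0,\infty)$, this is a Schwartz function. By the
Plancherel formula in $z$ we can choose $c_{j,\ell}>0$ so that
\begin{equation}\label{norm}
\|\lambda^aF^\chi\|_2^2=\int_0^\infty|\chi(\lambda)|^2\lambda^{2a-\rho}\,
\frac{d\lambda}{\lambda}.
\end{equation}

The choice $\chi(\lambda)=\lambda^\nu$ gives
\[
F_\nu=\Gamma(\nu+j)\int_{S^3}(\xi^*q\xi)^{-\nu-j}\,Y(\xi,v)\,d\xi,
\qquad F_\nu\circ\delta_r=r^{-\nu}F_\nu .
\]
The integral has the form $\int_{-1}^1(|v|^2+it|z|)^{-\nu-j}Y_0(t)\,dt$ with
$Y_0$ a polynomial. Move the path to the lower unit semicircle. There
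$|v|^2+it|z|$ has nonnegative real part and modulus between $R$ and
$\sqrt2R$. Hence $F_\nu$ is bounded on $\Sigma=\{R=1\}$, meromorphic in
$\nu$, and of polynomial growth in vertical strips. Its poles are simple and
lie at $\nu+\ell\in\{0,-1,\dots\}$, because
$\xi_2^{\ell-j}\bar\xi_1^{\,\ell+j}$ is orthogonal on $S^3$ to all polynomials
of degree less than $2\ell$.

Give $\Sigma$ the measure for which Haar measure is
$R^{\rho-1}dR\,d\Sigma$. It is preserved by $w$. For
$\chi\in C_c^\infty(0,\infty)$ let
$\tilde\chi(\nu)=\frac1{2\pi}\int\chi(\lambda)\lambda^{-\nu-1}d\lambda$. Then
\[
F^\chi=\int_\R\tilde\chi(c+i\tau)F_{c+i\tau}\,d\tau\qquad(c>-\ell).
\]
This also holds for $c=\ell=0$ if $\tilde\chi(0)=0$, which we assume in that
case. Parseval's formula in $\log R$, together with \eqref{norm}, gives
\begin{equation}\label{unit}
\|F_{\rho/2+i\tau}\|_\Sigma=1 .
\end{equation}
In the same way, for $0\leq\eps<1$,
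\[
\langle\pi_\eps(w)F^{\chi},F^{\chi'}\rangle_{L^2}
=2\pi\int_\R\sigma(\eps,\tau)\,\tilde\chi(\eps+i\tau)\,
\overline{\tilde\chi'(\rho-\eps-i\tau)}\,d\tau,
\]
where
\begin{equation}\label{sigma}
\sigma(\eps,\tau)=\sigma_{j,\ell}(\eps,\tau)
=\langle F_{\eps+i\tau}\circ w,\,F_{\rho-\bar\eps-i\tau}\rangle_\Sigma .
\end{equation}
This function is meromorphic in $\eps$. By \eqref{norm},
\begin{equation}\label{compression}
\sup_{j,\ell,\chi,\chi'}
\frac{|\langle\pi_\eps(w)F^\chi,F^{\chi'}\rangle_{L^2}|}
{\|\lambda^{\rho/2-\eps}F^\chi\|_2\,\|\lambda^{\eps-\rho/2}F^{\chi'}\|_2}
=\sup_{j,\ell,\tau}|\sigma_{j,\ell}(\eps,\tau)|=:\kappa_\eps .
\end{equation}
For $0<\eps<1$ this is the norm of the compression of $\pi_\eps(w)$ to
$\cH_+$.

\begin{lemma}\label{kelvin}
$\displaystyle F_\nu\circ w=(-1)^{\ell-j}\,
\frac{\Gamma(\ell+\nu)}{\Gamma(\ell+2-\nu)}\,R^2F_{2-\nu}$.
\end{lemma}

\begin{proof}
As in Tate's proof of the local functional equation, we take the Mellin
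transform of one eigenfunction. Let $F=F^\chi$ with
$\chi(\lambda)=\lambda^{\ell+2}e^{-\lambda}$. In the variable
$\sqrt\lambda\,\xi\in\C^2$ this is a Gaussian integral with covariance
$(1+q)^{-1}$. So $F$ is a multiple of
\[
\det(1+q)^{-1}\,\bigl(v(1+q)^{-1}\bigr)_{11}^{2j}\,
\bigl((1+q)^{-1}\bigr)_{21}^{\ell-j}.
\]
Now $vq^{-1}(1+q^{-1})^{-1}=v(1+q)^{-1}$ and
$(1+q^{-1})^{-1}=1-(1+q)^{-1}$. Hence $F\circ w=(-1)^{\ell-j}R^2F$. For
$0<\Re\nu<2$,
\[
\int_0^\infty F(\delta_rx)\,r^\nu\,\frac{dr}{r}=\Gamma(\ell+2-\nu)F_\nu(x).
\]
Replace $x$ by $wx$, use $\delta_rw=w\delta_{1/r}$, and continue
analytically.
\end{proof}

We also need multiplication by $R^2=|v|^4+|z|^2$ on the Fourier side. Write
$F_\zeta=e^{-\lambda|v|^2}p(\zeta,v)$. Since $|z|^2$ acts on $F_\zeta$ as
$-\Delta_\zeta$, the function $R^2$ acts on $p$ as
\begin{equation}\label{Rsquare}
\lambda^{-2}\bigl(-D(D+1)+\Omega+2\lambda|v|^2(D+1)\bigr).
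\end{equation}
Here $D=\lambda\partial_\lambda$, and $\Omega\geq0$ is the Laplacian in the
direction of $\zeta$, with $v$ held fixed. For $F_\nu$ the function $p$ is a
constant times $\lambda^aY$, with $a=\nu+j-3$. Calculations with $F_\nu$ are
justified by integrating against $\tilde\chi$.

\begin{theorem}\label{endpoint}
We have
\begin{equation}\label{sigma0}
|\sigma_{j,\ell}(0,\tau)|^2
=\frac{\bigl(\ell(\ell+1)+2nj+\tau^2\bigr)^2+(2n-1)^2\tau^2}
{\bigl(\ell(\ell+1)+\tau^2\bigr)^2+\tau^2}.
\end{equation}
Consequently $\kappa_0=\kappa$.
\end{theorem}

\begin{proof}
We compress \eqref{Rsquare} to level $0$. On holomorphic polynomials of degree
$2j$ on $\C^m$, with weight $e^{-2\lambda|v|^2}$, the function
$2\lambda|v|^2$ compresses to $m+2j$.

For $\Omega$, let $\mathbf L$ and $\mathbf S$ be the angular momentum
operators of $\Sp(1)$ acting on $\zeta$ and on $v$, and let
$\mathbf J=\mathbf L+\mathbf S$. Then
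$\Omega=\mathbf L^2=\mathbf J^2+\mathbf S^2-2\,\mathbf J\cdot\mathbf S$. For
fixed $\zeta$, the polynomial $Y$ is a vector of spin $j$ with extreme weight
along the axis $\hat\zeta=\zeta/\lambda$. So $\mathbf S$ compresses to
$(\mathbf S\cdot\hat\zeta)\hat\zeta$. The operator $\mathbf J$ commutes with
$\Pi_0$, and $\mathbf J\cdot\hat\zeta=\mathbf S\cdot\hat\zeta=\pm j$. Thus
$\Omega$ compresses to $\ell(\ell+1)+j(j+1)-2j^2$.

It follows that $\Pi_0R^2F_\nu=t(\nu)F_{\nu-2}$, where
\[
t(\nu)=-a(a+1)+\ell(\ell+1)-j(j-1)+(m+2j)(a+1),\qquad a=\nu+j-3 .
\]
By Parseval's formula and \eqref{norm}, this says that
$\langle F_\nu,F_{\rho+2-\bar\nu}\rangle_\Sigma=t(\nu)$. Lemma \ref{kelvin}
now gives
\[
|\sigma(0,\tau)|=\frac{|t(2-i\tau)|}{|\ell-i\tau|\,|\ell+1-i\tau|},\qquad
t(2-i\tau)=\ell(\ell+1)+2nj+\tau^2-(2n-1)i\tau .
\]
That is \eqref{sigma0}.

If $j=0$, then \eqref{sigma0} is at most $(2n-1)^2$, and it tends to this
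value for $\ell=0$ and $\tau\to0$. If $j>0$, then $\ell\geq j\geq\frac12$, so
$2nj\leq\frac{4n}{3}\ell(\ell+1)$ and \eqref{sigma0} is at most $\kappa^2$.
For $j=\ell=\frac12$ and $\tau=0$ it equals $(1+\frac{4n}{3})^2$.
\end{proof}

To pass to $\eps>0$ we need an estimate that is uniform in $j$, $\ell$ and
$\tau$.

\begin{lemma}\label{growth}
Put $L=1+\ell+|\Im\nu|$. There are $C$ and $L_0$, depending only on $n$, such
that
\[
\|F_\nu\|_\Sigma\leq CL^{\Re\nu-\rho/2}\quad\text{whenever}\quad
2-\tfrac\rho2\leq\Re\nu\leq\tfrac{5\rho}2\ \text{ and }\ L\geq L_0 .
\]
\end{lemma}

\begin{proof}
Let $Q(\nu)=(\nu+\ell)_{\rho+1}/(\nu+\ell+\rho)^{\rho+1}$. In the strip, $Q$ is
uniformly bounded, $Q(\nu)F_\nu$ is holomorphic, and $|Q|\geq\frac12$ for
large $L$. We claim that
\begin{equation}\label{edge}
\|Q(\nu)F_\nu\|_\Sigma\leq CL^{\Re\nu-\rho/2}
\end{equation}
on both edges of the strip, for all $L$. On the left edge
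$\Re(2-\nu)=\rho/2$. There \eqref{edge} follows from Lemma \ref{kelvin},
\eqref{unit} and Stirling's formula, since $2\Re\nu-2=\Re\nu-\rho/2$.

On the right edge, $R^{2\rho}F_\nu$ is homogeneous of a degree with real part
$-\rho/2$. So its norm on $\Sigma$ can be computed on the Fourier side, as in
\eqref{unit}. Applying \eqref{Rsquare} $\rho$ times to $\lambda^aY$ gives
$\lambda^{a-2\rho}\,\mathcal P(a,\Omega,\lambda|v|^2)Y$. Here $\mathcal P$ is
a polynomial that depends only on $\rho$, and it has degree at most $2\rho$
when its variables are given the weights $1,2,1$. We have $|a|\leq CL$. As $Y$
is a polynomial of degree at most $\ell+j$ in $\hat\zeta$, each factor
$\Omega$ contributes at most $CL^2$. Multiplication by $(\lambda|v|^2)^i$
increases the Gaussian norm of a homogeneous polynomial of degree $2j$ by a
factor at most $(m+2j+2i)^i$. Hence $\|F_\nu\|_\Sigma\leq CL^{2\rho}$, as
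claimed.

Now fix $\nu_1$ in the strip, and let $L_1$ be the corresponding value of $L$.
The function $e^{(\nu-\nu_1)^2}L_1^{\rho/2-\nu}Q(\nu)F_\nu$ is uniformly
bounded on both edges, because $(L/L_1)^{\pm1}\leq1+|\nu-\nu_1|$. It vanishes
at infinity. The maximum principle gives \eqref{edge} at $\nu_1$.
\end{proof}

\begin{theorem}\label{limit}
$\limsup_{\eps\downarrow0}\kappa_\eps\leq\kappa$.
\end{theorem}

\begin{proof}
Suppose first that $\ell+|\tau|\geq L_0$. Since $\rho\geq5$, Lemma
\ref{growth} applies to both factors in \eqref{sigma} for all complex
$|\eps|\leq\frac14$. The two powers of $L$ cancel, so
$|\sigma(\eps,\tau)|\leq C$ on that disc. By Schwarz's lemma,
$|\sigma(\eps,\tau)-\sigma(0,\tau)|\leq8C|\eps|$.

There remain finitely many pairs $(j,\ell)$, with $\tau$ bounded. For these,
$\sigma$ is jointly continuous in $\tau$ and small $\eps\geq0$, except at
$\ell=\eps=\tau=0$. So only a neighborhood of that point needs attention.

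Let $\ell=0$, and write $|v|^2=\cos\beta$ and $|z|=\sin\beta$ on $\Sigma$. Up
to constants, the measure is $\cos^{m-1}\beta\,\sin^2\beta\,d\beta$ and
$F_\nu=F_\nu\circ w=\Gamma(\nu-1)\sin((\nu-1)\beta)/\sin\beta$. Cauchy's
integral
\[
\int_0^{\pi/2}\cos^{m-1}\beta\,\cos b\beta\,d\beta
=\frac{2^{-m}\pi\,\Gamma(m)}{\Gamma(\frac{m+1+b}2)\Gamma(\frac{m+1-b}2)}
\]
then gives
\[
\frac{\sigma(\eps,\tau)}{\Gamma(\eps-1+i\tau)\Gamma(m+2-\eps+i\tau)}
=\frac{c}{\Gamma(m+2-\eps)\Gamma(\eps-1)}
-\frac{c}{\Gamma(m+1+i\tau)\Gamma(-i\tau)}
\]
with a constant $c>0$. Comparison with \eqref{sigma0} shows that $c=1$. Hence
\[
\sigma(\eps,\tau)=\frac{\eps-(2n-1)i\tau+O(\eps^2+\tau^2)}{\eps+i\tau},
\]
which has modulus at most $2n-1+O(\eps+|\tau|)$. The assertion now follows
from Theorem \ref{endpoint}.
\end{proof}

\section{The Upper Bound}\label{sec5}

\noindent
In this section we prove that $\Lambda(G,d)$ is at most \eqref{value}.
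\medskip

Fix a small $\eps>0$. Write $\pi=\pi_\eps$, and let $e$ be $e_\eps$ scaled so
that $[e,e]=1$. Put $\mathbf u_\eps=|e|$ and $B=B_{\theta_\eps}$, where
$\cosh\theta_\eps=\kappa_\eps$. Since $G=PK=P\cup PwP$, Lemma \ref{boost}
gives
\begin{equation}\label{blocks}
|\pi(g)e|=\mathbf u_\eps\quad\text{and}\quad|\pi(g)F|\leq B|F|
\qquad(g\in G,\ F\in\cH).
\end{equation}

\begin{lemma}\label{schur}
$\|\varphi_\eps\|_{M_d}\leq\mathbf u_\eps\cdot B^{d-2}\mathbf u_\eps$.
\end{lemma}

\begin{proof}
Call the right hand side $\gamma$. We use the factorization
$\varphi_\eps(g_1\cdots g_d)=[\pi(g_1)\cdots\pi(g_d)e,e]$, but we give $\cH$ a
different Hilbert norm at each stage, as in Schur's test. For
$1\leq i\leq d-1$ let $\mathbf x^i=B^{i-1}\mathbf u_\eps$ and
$\mathbf y^i=B^{d-1-i}\mathbf u_\eps$, and put
\[
\|F\|_i^2=\sum_{s=\pm}\frac{y^i_s}{x^i_s}\,\|F_s\|^2 .
\]
By \eqref{blocks}, $\|\pi(g)e\|_1^2=\gamma$, and the functional
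$F\mapsto[F,\pi(g^{-1})e]$ has norm at most $\gamma^{1/2}$ with respect to
$\|\cdot\|_{d-1}$. By \eqref{blocks} and the Cauchy--Schwarz inequality,
\[
\|\pi(g)F\|_{i+1}^2
\leq\sum_s\frac{y^{i+1}_s}{x^{i+1}_s}\Bigl(\sum_tB_{st}\|F_t\|\Bigr)^2
\leq\sum_{s,t}y^{i+1}_sB_{st}\frac{\|F_t\|^2}{x^i_t}=\|F\|_i^2 .
\]
So the inner factors are contractions.
\end{proof}

\begin{lemma}\label{closure}
For $0<\Re\eps<\rho$, the function $\varphi_\eps$ is a limit in $M_d(G)$ of
compactly supported functions.
\end{lemma}

\begin{proof}
This is the argument of \cite{DH}. By Theorem \ref{cowling}(1), the map
$\eps\mapsto\varphi_\eps$ is locally bounded in $M_d(G)$. It is holomorphic
when tested against $L^1(G)$, which is dense in a predual of $M_d(G)$
\cite{B2}. So it is holomorphic in norm. By the Plancherel theorem for $G$,
the average of $\varphi_{\rho/2+it}$ over a compact interval of $t>0$ lies in
the Fourier algebra $A(G)$. Hence $\varphi_\eps$ lies in the $M_d$--closure of
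$A(G)$ for $\eps=\rho/2+it$, and by analytic continuation for all $\eps$ in
the strip. Compactly supported functions are dense in $A(G)$, whose norm
dominates that of $M_d(G)$.
\end{proof}

Let $\eps\downarrow0$. Then $\varphi_\eps\to1$ locally uniformly,
$\mathbf u_\eps\to\mathbf u$ by Lemma \ref{overlap}, and
$\limsup\theta_\eps\leq\theta$ by Theorem \ref{limit}. Lemmas \ref{schur} and
\ref{closure} give $\Lambda(G,d)\leq\mathbf u\cdot B_\theta^{d-2}\mathbf u$.

\section{The Lower Bound}\label{sec6}

\noindent
In this section we fix $C>\Lambda(G,d)$ and show that $C$ is at least
\eqref{value}. We do not use Theorem \ref{cowling}.
\medskip

There are compactly supported functions $\varphi$ with
$\|\varphi\|_{M_d}<C$ that tend to $1$ locally uniformly. Averaging does not
increase the norm, so we may take them $K$--biinvariant and view them as
functions on $X$. We first replace a factorization by unitary representations
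of $P$.

\begin{lemma}\label{reps}
For each such $\varphi$ there are Hilbert spaces $\cK_1,\dots,\cK_{d-1}$ with
continuous unitary representations $U$ of $P$, equivariant maps
$h_i:X\to\cK_i$, and an $M$--fixed vector $\eta\in\cK_{d-1}$ with
$\|\eta\|\leq1$, such that:
\begin{enumerate}
\item $\|h_i\|\leq C$, and $h_i$ is Lipschitz with a constant independent of
$\varphi$.
\item $\|\int h_{i+1}\circ g\,d\mu\|\leq\|\int h_i\,d\mu\|$ for every $g\in G$
and every finite complex measure $\mu$ on $X$.
\item The function $\psi=\langle h_{d-1}(\cdot),\eta\rangle$ is $K$--invariant
and compactly supported, and it tends to $1$ locally uniformly when $\varphi$
does.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a factorization \eqref{Md} with $\|\Xi_d\|\leq C$ and $\|\Xi_i\|\leq1$
for $i<d$. Let $\cF_i$ be the space of continuous functions $F$ on $X$ for
which there is a functional $l\in\cH_{d-i}^*$ with
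\[
F(g_1\cdots g_io)=l\bigl(\Xi_{d-i+1}(g_1)\cdots\Xi_d(g_i)1\bigr)
\quad\text{for all }g_1,\dots,g_i .
\]
These $l$ form a closed subspace, so $\cF_i$ is a Hilbert space in the
quotient norm. We have $\|F\|_\infty\leq C\|F\|_{\cF_i}$. Every translation
maps $\cF_{i+1}$ contractively into $\cF_i$, and every translate of $\varphi$
is in the unit ball of $\cF_{d-1}$.

For $\mu\in L^1(X)$ let $p_i(\mu)$ be the norm of $\mu$ as a functional on
$\cF_i$. These are Hilbert seminorms, and for all $g\in G$
\[
p_i(\mu)\leq C\|\mu\|_1,\qquad p_{i+1}(g\mu)\leq p_i(\mu),\qquad
\Bigl|\int\varphi\,d\mu\Bigr|\leq p_{d-1}(g\mu).
\]
The group $P$ is amenable. Replace $p_i(\mu)^2$ by a right invariant mean of
$p_i(g\mu)^2$ over $g\in P$. The three inequalities persist, and $p_i$ becomes
$P$--invariant. Let $\cK_i$ be the completion, and let $\eta$ represent
$\mu\mapsto\int\varphi\,d\mu$. Fix a smooth compactly supported
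$K$--invariant probability density $\mu_0$ on $X$, and let $h_i(go)$ be the
class of $g\mu_0$. Then $\psi=\varphi*\mu_0$, and (1)--(3) follow.
\end{proof}

By the Bochner--Godement theorem, any two $M$--fixed vectors $H,H'$ in
$\cK_i$ have a spectral measure, against which the spherical functions
integrate to $\langle U(x)H,H'\rangle$. Applying $U(a_{e^{-t}})$ to both
vectors moves the point $(\lambda,k)$ to $(e^t\lambda,k)$. For $Z>1$ let
$E=E_Z$ be the spectral projection of the center of $N$ for
$Z^{-1}\leq|\zeta|\leq Z$. It commutes with $U(N)$. Thus $\|Eh_i(x,y)\|$
depends only on $y$, and Fubini's theorem gives
\begin{equation}\label{LP}
\int_0^\infty\|Eh_i(x,y)\|^2\,\frac{dy}{y}\leq2C^2\log Z .
\end{equation}

Let $S\geq2$ be a large parameter, and define the $M$--fixed vectors
\[
H_i(t)=\frac1S\int_S^{2S}h_i(0,e^{-t-s})\,ds=U(a_{e^{-t}})H_i(0).
\]
By \eqref{LP},
\begin{equation}\label{small}
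\|EH_i(0)\|^2\leq2C^2S^{-1}\log Z .
\end{equation}
Let $\omega_{i,k}$ be the mass that the spectral measure of $H_i(0)$ gives to
$\{(\lambda,k):0<\lambda\leq1\}$. Then
\begin{equation}\label{first}
\omega_{1,0}+\omega_{1,1}\leq C^2 .
\end{equation}
For $f\in L^1(N)$ put
\[
I_k^Z(f)=\int_{1/Z}^Z\widehat{f^**f}(\lambda,k)\,\frac{d\lambda}{\lambda},
\qquad I_k(f)=\lim_{Z\to\infty}I_k^Z(f).
\]
As $t$ runs over $(0,\infty)$, a spectral point with $0<\lambda<Z^{-1}$ sweeps
out all of $[Z^{-1},Z]$, and one with $\lambda>Z$ misses it. The points in
between have small mass by \eqref{small}. Therefore
\begin{equation}\label{square}
\int_0^\infty\|EU(f)H_i(t)\|^2\,dt=\sum_k\omega_{i,k}I_k^Z(f)+O(S^{-1}).
\end{equation}
Here and below the error terms may depend on $f$ and $Z$, but not on
$\varphi$.

Let $\cD$ be the span of the Schwartz functions $f$ of level $0$ or level $1$
for which $f_\zeta$ vanishes outside a compact subset of
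$\R^3\setminus\{0\}$. Such functions have integral zero. Let
$f^w=R^{-2\rho}f\circ w$ be the density of the image of $f\,dx$ under $w$.

\begin{lemma}\label{middle}
For $f\in\cD$, $1\leq i\leq d-2$ and $Z$ large, we have, as $S\to\infty$,
\[
\sum_{k=0,1}\omega_{i+1,k}I_k^Z(f^w)\leq\sum_{k=0,1}\omega_{i,k}I_k(f)+o(1).
\]
\end{lemma}

\begin{proof}
Take $Z$ so large that $U(f)=EU(f)$, and write $h=h_{i+1}$. Put
\[
\Delta_x(t)=\frac1S\int_S^{2S}
E\bigl(h(w(x,e^{-t-s}))-h(wx,e^{-t-s})\bigr)\,ds .
\]
Lemma \ref{reps}(2), with $g=w$, gives
\[
\Bigl\|EU(f^w)H_{i+1}(t)+\int_Nf(x)\Delta_x(t)\,dx\Bigr\|
\leq\|EU(f)H_i(t)\| .
\]
We take $L^2$ norms in $t>0$ and use \eqref{square}. By Minkowski's inequality
and dominated convergence, it suffices to show that
$\|\Delta_x\|_{L^2(0,\infty)}$ is bounded, and tends to $0$ for each
$x\neq0$, uniformly in $\varphi$.

The height $y'=y/|q+y|^2$ of $w(x,y)$ satisfies
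\[
\Bigl|\frac{d\log y'}{d\log y}\Bigr|=\frac{|R^2-y^2|}{|q+y|^2}\geq\frac13
\qquad\text{for }y\notin[R/2,2R].
\]
By \eqref{LP}, $\int\|Eh(w(x,y))\|^2\,dy/y\leq C^2(\log4+12\log Z)$. Together
with \eqref{LP} itself, this proves boundedness.

Now fix $x\neq0$. By \eqref{inv}, as $y\to0$ the point $w(x,y)$ has
$N$--coordinate $wx\cdot(O(y),O(y))$ and height $yR^{-2}(1+O(y))$. So it is
obtained from $(wx,yR^{-2})$ by a central translation of size $O(y)$ and a
displacement of length $O(\sqrt y)$. We have $\|(U(0,z)-1)E\|\leq Z|z|$, and
$h$ is Lipschitz. Hence
\[
\|E(h(w(x,y))-h(wx,yR^{-2}))\|=O(\sqrt y).
\]
This contributes $O(e^{-S/2})$ to $\|\Delta_x\|_{L^2}$. Replacing $yR^{-2}$ by
$y$ shifts the interval $[S,2S]$ by $2\log R$. By \eqref{LP}, that contributes
at most $4C|\log R|(2\log Z)^{1/2}S^{-1}$.
\end{proof}

The last inequality is the one that uses the compact support of $\varphi$ and
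its convergence to $1$. Let $\eta_k$ be the spectral component of $\eta$ on
$\{(\lambda,k):\lambda>0\}$. Put $n_0=n$ and $n_1=n-1$.

\begin{lemma}\label{last}
For each $S$, if $\varphi$ is close enough to $1$ on a large enough compact
set, then
\[
n_k\leq\omega_{d-1,k}^{1/2}\,\|\eta_k\|+O(S^{-1/2})\qquad(k=0,1).
\]
\end{lemma}

\begin{proof}
Choose an $M$--invariant $f\in\cD$ of level $k$ with $\widehat f\geq0$ and
$\int\widehat f(\lambda,k)\,d\lambda/\lambda=1$. Consider
\[
J=\int_0^\infty\langle U(f)H_{d-1}(t),\,U(a_{e^{-t}})\eta\rangle\,dt .
\]
The argument for \eqref{square} gives
$|J|\leq\omega_{d-1,k}^{1/2}\|\eta_k\|+O(S^{-1/2})$. On the other hand, by
equivariance,
\[
J=\frac1S\int_S^{2S}\!\!\int_Nf(x)\int_0^\infty
\psi(\delta_{e^t}x,e^{-s})\,dt\,dx\,ds .
\]
Fix $y=e^{-s}$. By \eqref{dist}, $\psi(x,y)=\Psi(\log|1+y+q|)$ for a function
$\Psi$, which we extend by a constant to the left of $\log(1+y)$. It vanishes
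near $+\infty$. It is bounded and Lipschitz uniformly in $\varphi$ and $s$,
and it tends to $1$ pointwise as $\varphi\to1$. Since $\int f=0$, we may
subtract $\int_0^\infty\Psi(t)\,dt$ from the inner integral. What remains is
\[
\int_0^\infty\bigl(\Psi(\log|1+y+e^tq|)-\Psi(t+\log R)\bigr)\,dt
-\int_0^{\log R}\Psi(t)\,dt .
\]
The first integrand is $O(\min(1,e^{-t}/R))$. So the whole expression is
$O(1+|\log R|)$, and it tends to $-\log R$ as $\varphi\to1$. Thus
$J\to-\int f\log R$, which has modulus $n_k$ by Lemma \ref{log}.
\end{proof}

We can now finish the proof. For each integer $S$ choose $\varphi$ as in Lemma
\ref{last}. Pass to a subsequence along which $\omega_{i,0}$, $\omega_{i,1}$,
$\|\eta_0\|$ and $\|\eta_1\|$ converge, and keep the same notation for the
limits. Then \eqref{first} still holds. Since
$\|\eta_0\|^2+\|\eta_1\|^2\leq1$, Lemma \ref{last} shows that
$\omega_{d-1,0}$ and $\omega_{d-1,1}$ are positive and
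\begin{equation}\label{lastineq}
\frac{n_0^2}{\omega_{d-1,0}}+\frac{n_1^2}{\omega_{d-1,1}}\leq1 .
\end{equation}

Let $\mathcal W$ be the completion of $\cD$ in the norm
$(n_0I_0(f)+n_1I_1(f))^{1/2}$. By \eqref{plancherel} it is the sum of
weighted $L^2$ spaces $\mathcal W_+$ of level $0$ and $\mathcal W_-$ of level
$1$. It carries the form $[f,f]=n_0I_0(f)-n_1I_1(f)$. For
$\mathbf x=(x_0,x_1)$ put
\[
Q_i(\mathbf x)=\frac{\omega_{i,0}}{n_0}\,x_0^2+\frac{\omega_{i,1}}{n_1}\,x_1^2 .
\]
Then \eqref{first}, and \eqref{lastineq} with the Cauchy--Schwarz inequality,
become
\begin{equation}\label{ends}
Q_1(\mathbf u)\leq C^2\quad\text{and}\quad
(\mathbf u\cdot\mathbf x)^2\leq Q_{d-1}(\mathbf x).
\end{equation}
For $d=2$ this already gives $2n-1\leq C$.

Let $d\geq3$. For $f\in\cD$ put $Wf=(\Pi_0+\Pi_1)f^w$. Letting $S\to\infty$
and then $Z\to\infty$ in Lemma \ref{middle}, we get
\begin{equation}\label{chain}
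Q_{i+1}(|Wf|)\leq Q_i(|f|)\qquad(1\leq i\leq d-2).
\end{equation}
The case $i=d-2$ shows that $W$ extends to a bounded operator on
$\mathcal W$, so \eqref{chain} holds on all of $\mathcal W$.

Functions in $\cD+\cD^w$ are bounded, are $O(R^{-2\rho})$ at infinity, and
have integral zero. For two such functions Lemma \ref{log} gives
\[
[f,f']=-\iint f(x)\overline{f'(x')}\,\log R(x'^{-1}x)\,dx\,dx' .
\]
By \eqref{cocycle}, $[Wf,Wf']=[f,f']$ and $[Wf,f']=[f,Wf']$. Thus $W$ is an
involution that preserves the form. Moreover
$\langle F,f^w\rangle_{L^2}=\langle\pi_0(w)F,f\rangle_{L^2}$. So
\eqref{compression} and Theorem \ref{endpoint} show that the compression of
$W$ to $\mathcal W_+$ has norm at least $\kappa$.

Lemma \ref{boost} and \eqref{chain} now give
$Q_{i+1}(B_\theta\mathbf x)\leq Q_i(\mathbf x)$ for all $\mathbf x\geq0$. With
\eqref{ends},
\[
\bigl(\mathbf u\cdot B_\theta^{d-2}\mathbf u\bigr)^2
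\leq Q_{d-1}\bigl(B_\theta^{d-2}\mathbf u\bigr)\leq Q_1(\mathbf u)\leq C^2 .
\]
In view of \eqref{value} and Section \ref{sec5}, Theorem \ref{main} is proved.
\hfill$\square$

\section{Lattices and Further Remarks}\label{sec7}

\noindent
We close with the consequences for discrete groups and a comparison with the
earlier estimates. Battseren \cite[Theorem 0.7]{B2} proved that
$\Lambda(\Gamma,d)=\Lambda(G,d)$ whenever $\Gamma$ is a lattice in $G$. That
gives the following.

\begin{corollary}
If $\Gamma$ is a lattice in $\Sp(n,1)$, $n\geq2$, then
$\Lambda(\Gamma,d)=\cosh(\alpha+(d-2)\theta)$. In particular there are
hyperbolic groups with
\[
\Lambda(\Gamma,2)<\Lambda(\Gamma,3)<\Lambda(\Gamma,4)<\cdots<\infty .
\]
\end{corollary}

For $n=3$ the sequence begins $5,49,485,4801$. For $n=2$ it begins
$3,\ 11+\frac83\sqrt{14}$. The case $n=2$ is exceptional because the supremum
in \eqref{sigma0} then comes from the $M$--type of the coordinate functions
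$v$, and not from the trivial $M$--type.
\medskip

Since $4801>5^5$, Theorem \ref{main} is incompatible with the estimate
$\Lambda(\Sp(n,1),d)\leq(2n-1)^d$ of \cite{V2}. The same happens for every
$n$ when $d$ is large. That estimate rests on the statement, drawn in
\cite{V1} from work of A. Dooley \cite{D}, that the trivial representation
can be approached by uniformly bounded representations whose bounds tend to
$2n-1$. This value of the bound therefore cannot be correct. We have not
located the step at which the discrepancy arises. In our calculation $2n-1$ is
only the diagonal entry of the matrix $B_\alpha$ attached to the trivial
$M$--type, whose norm is $2n-1+2\sqrt{n(n-1)}$. The finiteness of the
constants in \cite{V2} is not affected.
\medskip

Among simple Lie groups with finite center, only $F_{4(-20)}$ remains. There
the center of $N$ has dimension $7$, and $\log R$ involves four levels
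instead of two. The invariant form then has two positive levels, so Lemma
\ref{boost} no longer reduces the inversion to a single number. It would be
interesting to know whether $\Lambda(F_{4(-20)},d)$ still satisfies a linear
recursion in $d$.

\begin{thebibliography}{ACD}

\bibitem[ACD]{ACD} F. Astengo, M. Cowling and B. Di Blasio, The Cayley
transform and uniformly bounded representations, J. Funct. Anal. 213 (2004),
241--269.

\bibitem[B1]{B1} B. Battseren, Von Neumann equivalence and $M_d$ type
approximation properties, Proc. Amer. Math. Soc. 151 (2023).

\bibitem[B2]{B2} B. Battseren, $M_d$--multipliers of a locally compact group.
The results used here are also stated in \cite[Section 1]{V2}.

\bibitem[C1]{C1} M. Cowling, Unitary and uniformly bounded representations of
some simple Lie groups, in: Harmonic Analysis and Group Representations,
Liguori, Naples, 1982, 49--128.

\bibitem[C2]{C2} M. Cowling, Harmonic analysis on some nilpotent Lie groups
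(with application to the representation theory of some semisimple Lie groups),
in: Topics in Modern Harmonic Analysis, Ist. Naz. Alta Mat., Rome, 1983,
81--123.

\bibitem[CH]{CH} M. Cowling and U. Haagerup, Completely bounded multipliers of
the Fourier algebra of a simple Lie group of real rank one, Invent. Math. 96
(1989), 507--549.

\bibitem[DR]{DR} E. Damek and F. Ricci, Harmonic analysis on solvable
extensions of $H$--type groups, J. Geom. Anal. 2 (1992), 213--248.

\bibitem[DH]{DH} J. De Canni\`ere and U. Haagerup, Multipliers of the Fourier
algebras of some simple Lie groups and their discrete subgroups, Amer. J.
Math. 107 (1985), 455--500.

\bibitem[D]{D} A. H. Dooley, Heisenberg-type groups and intertwining
operators, J. Funct. Anal. 212 (2004), 261--286.

\bibitem[N]{N} S. Nishikawa, $\Sp(n,1)$ admits a proper $1$--cocycle for a
uniformly bounded representation, arXiv:2003.03769.

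\bibitem[P]{P} G. Pisier, Are unitarizable groups amenable?, in: Infinite
Groups: Geometric, Combinatorial and Dynamical Aspects, Progr. Math. 248,
Birkh\"auser, 2005, 323--362.

\bibitem[V1]{V1} I. Vergara, Property (T) for uniformly bounded
representations and weak*-continuity of invariant means, arXiv:2212.13275.

\bibitem[V2]{V2} I. Vergara, Some remarks on $M_d$--multipliers and
approximation properties, arXiv:2509.07861.

\end{thebibliography}
\end{document}
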